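# A Gap Theorem for the Scaling Limits of Distance-Regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum central limit theorem for an arbitrary growing distance-regular graph of valency at least three, without assuming classical parameters, the $Q$-polynomial property, or any symmetry. We prove that the limiting Jacobi coefficients either grow exponentially or agree with those of Hamming graphs, Johnson graphs, halved cubes, Odd graphs, or tree-like graphs. Consequently, a limit spectral distribution that has infinite support and satisfies Carleman's condition must be one of eight explicit laws, up to normalization. We also give the corresponding list for the Gibbs states.

## 1 Introduction

In quantum probability theory the adjacency matrix of a graph is a random variable, and a growing graph may obey a central limit theorem. Distance-regular graphs [4, 8] have supplied many of the explicit examples. Hora [9] found Gaussian and Poisson limits for the Hamming graphs, exponential and geometric limits for the Johnson graphs, and a gamma limit for the halved cubes. He later passed from the vacuum state to the Gibbs state [10]. Igarashi and Obata [12] obtained the two-sided Rayleigh law from the Odd graphs. The method of quantum decomposition gives a quantum central limit theorem (QCLT) whenever the normalized intersection numbers converge [11]. Koohestani, Obata and Tanaka [13] determined its possible limits for graphs with classical parameters and base $q\ne1$.

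Each of these computations starts from a formula for the intersection numbers. Distance-regular graphs are far from classified, and new families are still being found [15]. It is therefore natural to ask whether the short list of familiar laws reflects a real restriction or only the supply of examples.

We show that the restriction is real. Our main result, Theorem 2.2, applies to every growing distance-regular graph that satisfies the hypothesis of the QCLT and has valency at least three. It says that the limiting Jacobi coefficients either belong to one of five explicit types or grow at least exponentially. For the vacuum state this gives the following (Corollary 5.2):

> A limit law with infinite support that satisfies Carleman's condition is, up to normalization, Gaussian, Poisson, exponential, geometric, chi-square with one degree of freedom, two-sided Rayleigh, semicircle, or free Poisson.

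The even moments of every other infinitely supported limit law grow at least like $e^{cm^2}$. The first six laws in the list all occur. We do not decide whether the last two occur; excluding the semicircle law would settle the open problem of bounding the girth of distance-regular graphs. Nor do we classify the limits with exponential growth, which include those of [13].

The proof is combinatorial. Under subexponential growth, we show that the neighbours counted by the $a_i$ are essentially arranged in cliques of size about $\sqrt k$, and that almost every edge lies on at most two such cliques. The use of large cliques goes back to Bose and Laskar [3]. Our inequalities are related to Terwilliger's quadrangle inequality [4, Theorem 5.2.1] and to those of Caughman [5] for bipartite graphs. Chen [6] recently proved diameter bounds logarithmic in $k$ when $c_2>2$ and $k\ge3a_1^2/c_2$, together with analogues for larger girth. Those bounds correspond to our exponential alternative, and their hypotheses exclude the borderline cases classified here.

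Section 2 recalls the QCLT and states the main theorem. Section 3 constructs the cliques, and Section 4 completes the proof. Section 5 describes the limit laws, and Section 6 discusses examples.

## 2 Distance-regular graphs and the quantum central limit theorem

Let $\Gamma$ be a finite distance-regular graph with vertex set $X$, distance $\partial$, diameter $d$, valency $k$, adjacency matrix $\mathsf A$, and intersection numbers $a_i,b_i,c_i$. Let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$, and write $\Gamma(x)=\Gamma_1(x)$. Put
$$k_i=|\Gamma_i(x)|=\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i},\qquad p^j_{lm}=|\Gamma_l(x)\cap\Gamma_m(y)|\quad(\partial(x,y)=j).$$
The $c_i$ are non-decreasing and the $b_i$ are non-increasing.

Let $\pi(\Gamma)$ be the set of real $t$ for which $K_t=(t^{\partial(x,y)})_{x,y\in X}$ is positive semidefinite. For such $t$, the *Gibbs state* is $\varphi_t(B)=\operatorname{tr}(K_tB)/|X|$. In this state $\mathsf A$ has mean $tk$ and variance $\Sigma^2=k(1-t)(1+t+ta_1)$. In the *vacuum state* $\varphi_0$, the law of $\mathsf A$ is the spectral distribution of $\Gamma$.

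We consider a sequence of such graphs, each with a chosen $t\in\pi(\Gamma)$ such that $\Sigma>0$. We suppress the index of the sequence. Nets give no further limits, since only countably many quantities are required to converge.

**Assumption 2.1.** *We have $k\ge3$ and $d\to\infty$. For each $i\ge1$, the number $c_ib_{i-1}/\Sigma^2$ has a positive limit and $(a_{i-1}-tk)/\Sigma$ has a limit.*

This is the hypothesis of the QCLT in the form given in [13, Proposition 2.6]. By [13, Claims 2.10–2.12], which rest on the Bannai–Ito conjecture proved in [2], it implies that
$$k\to\infty,\qquad c_i\text{ is eventually constant},\qquad a_i/\sqrt k\to\sigma_i<\infty,\qquad t\sqrt k\to\gamma. \tag{2.1}$$
From now on $c_i$ denotes the eventual value. The $\sigma_i$ are non-decreasing, and $\sigma_0=c_0=0$.

Let $J$ be the Jacobi matrix with diagonal $\sigma_0,\sigma_1,\dots$ and off-diagonal $\sqrt{c_1},\sqrt{c_2},\dots$, in an orthonormal basis $\Psi_0,\Psi_1,\dots$. By the QCLT [11, Theorem 3.29], the moments of $(\mathsf A-tkI)/\Sigma$ converge to those of $(\xi-\gamma)/\sqrt{1+\gamma\sigma_1}$, where $\xi$ is a real random variable with
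$$\mathbb E\,\xi^m=\sum_{i\ge0}\frac{\gamma^i}{\sqrt{c_1\cdots c_i}}\langle\Psi_i,J^m\Psi_0\rangle. \tag{2.2}$$
The limits of the mixed moments of the quantum components are likewise determined by the $c_i$, the $\sigma_i$, and $\gamma$.

**Theorem 2.2.** *Under Assumption 2.1, either there is $\lambda>1$ such that $c_n+\sigma_n\ge\lambda^n$ for all large $n$, or one of the following rows holds for all $n\ge1$.*

| Type | $c_n$ | $\sigma_n$ | Range |
|---|---|---|---|
| (H) Hamming | $n$ | $n\sigma$ | $\sigma\ge0$ |
| (J) Johnson | $n^2$ | $n\sigma$ | $\sigma\ge2$ |
| (D) halved cube | $n(2n-1)$ | $n\sigma$ | $\sigma=2\sqrt2$ |
| (O) Odd | $\lceil n/2\rceil$ | $0$ | |
| (F) tree-like | $1$ | $\sigma$ | $\sigma\ge0$ |

The proof occupies the next two sections. It uses only $d\to\infty$ and the first three statements of (2.1).

## 3 Large cliques in graphs of slow growth

Throughout Sections 3 and 4 we suppose that the first alternative of Theorem 2.2 fails.

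**Assumption 3.1.** *Assumption 2.1 holds, and $\liminf_n(c_n+\sigma_n)^{1/n}=1$.*

All indices are fixed while $k\to\infty$. The symbols $O$ and $o$ may depend on these indices, but are uniform in the vertices involved. We pass to subsequences freely, since this does not change the $c_i$ or the $\sigma_i$. *Almost all* means all but a fraction $o(1)$. We write $S\approx S'$ when $|S\triangle S'|=o(\sqrt k)$, and we put $N=|X|$.

For $\partial(y,z)=i$, let $C(y,z)$, $A(y,z)$ and $B(y,z)$ be the sets of neighbours of $y$ at distance $i-1$, $i$ and $i+1$ from $z$, respectively. For an edge $yu$, the set $A(y,u)$ consists of the common neighbours of $y$ and $u$. The *interval* $[y,v]$ is the union of the geodesics from $y$ to $v$, and has $O(1)$ vertices. If $w\in[y,v]$, then $C(y,w)\subset C(y,v)$ and $B(y,w)\supset B(y,v)$.

A step of a walk that increases, preserves or decreases the distance from $z$ can be made in $O(k)$, $O(\sqrt k)$ or $O(1)$ ways, respectively. Hence there are $O(k^{(j+m-l)/2})$ walks of length $j$ from a given vertex of $\Gamma_l(z)$ to $\Gamma_m(z)$. Since $k_i\asymp k^i$ and $k_jp^j_{lm}=k_lp^l_{jm}$, we obtain
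$$p^j_{lm}=O\big(k^{(l+m-j)/2}\big). \tag{3.1}$$

Fix a vertex $y$ and $m\ge1$. For $v\in\Gamma_j(y)$ and $Z\subset\Gamma_m(y)$, put
$$F(v)=\{z\in\Gamma_m(y):\partial(z,v)<m+j\},\qquad \nu(Z)=\sqrt k\,|Z|/k_m.$$
Then $F(w)\subset F(v)$ for $w\in[y,v]$. The complement of $F(v)$ has relative size $p^j_{m,m+j}/k_m=\prod_{i<m}b_{j+i}/b_i$. Therefore
$$\nu(F(v))\to\tau_{mj}:=\sum_{i=0}^{m-1}(\sigma_{j+i}-\sigma_i). \tag{3.2}$$
If $u\in B(y,v)$, then $\partial(u,v)=j+1$, and (3.1) gives
$$|F(u)\cap F(v)|=O(k^{m-1}),\qquad\text{so}\qquad \nu(F(u)\cap F(v))=o(1). \tag{3.3}$$
This applies in particular to two distinct non-adjacent neighbours of $y$.

The next proposition is the main source of structure.

**Proposition 3.2.** *For each $z\in\Gamma_m(y)$, let $S(z)\subset A(y,z)$ be a set spanning $o(k)$ edges. Then the average of $|S(z)|$ over $z$ is $o(\sqrt k)$.*

*Proof.* Suppose that the average of $|S(z)|/\sqrt k$ tends to $\delta>0$ along a subsequence. For $u\sim y$, let $T(u)=\{z:u\in S(z)\}\subset F(u)$. The average of $\nu(T(u))$ tends to $\delta$, and by hypothesis
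$$\sum_{u\sim u'}|T(u)\cap T(u')|=o(k^{m+1}). \tag{3.4}$$

We first show that, for each $j\ge1$,
$$\sum_{v\in\Gamma_j(y)}\ \sum_{u\ne u'\in C(y,v)}\nu(T(u)\cap T(u'))=o(k^j), \tag{3.5}$$
$$\sum_{v\in\Gamma_j(y)}\ \sum_{u\in A(y,v)}\nu(T(u)\cap F(v))=o(k^{j+1/2}). \tag{3.6}$$
In (3.5), the non-adjacent pairs are handled by (3.3). An adjacent pair occurs for at most $p^1_{j-1,j-1}=O(k^{j-3/2})$ vertices $v$, so (3.4) handles the rest.

For (3.6), expand
$$\sum_{z,v}|S(z)\cap A(y,v)|^2=\sum_{u,u'}|T(u)\cap T(u')|\cdot|\{v:u,u'\in A(y,v)\}|.$$
By (3.1), the equal and the non-adjacent pairs contribute $O(k^{m+j})$. By (3.4), the adjacent pairs contribute $o(k^{m+j+1/2})$. By (3.2), there are $O(k^{m+j-1/2})$ pairs $(z,v)$ with $z\in F(v)$. Cauchy–Schwarz shows that the sum of $|S(z)\cap A(y,v)|$ over these pairs is $o(k^{m+j})$, which is (3.6).

For adjacent vertices $v,v'$, put $U=C(y,v)\setminus C(y,v')$. Since $T(u)\subset F(v)$ for $u\in U$,
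$$\nu(F(v)\setminus F(v'))\ge\sum_{u\in U}\nu(T(u))-\sum_{u\ne u'\in U}\nu(T(u)\cap T(u'))-\sum_{u\in U}\nu(T(u)\cap F(v')). \tag{3.7}$$
We use this inequality in two ways.

First, average it over $v\in\Gamma_{j+1}(y)$ and $v'\in C(v,y)$. Here $|U|=c_{j+1}-c_j$, and every neighbour of $y$ lies in $U$ equally often. The second sum is negligible by (3.5). In the third sum, the terms with $u\in B(y,v')$ are negligible by (3.3). Those with $u\in A(y,v')$ are negligible by (3.6), because then $v\in A(v',u)$ has $O(\sqrt k)$ choices. With (3.2) we obtain
$$\sigma_{j+m}-\sigma_j\ge\delta(c_{j+1}-c_j)\qquad(j\ge0). \tag{3.8}$$

Second, sum (3.7) over ordered adjacent pairs $v,v'\in\Gamma_i(y)$. Given $v'$ and $z\notin F(v')$, every $v$ with $z\in F(v)$ lies in $C(v',z)\setminus C(v',y)$. So the left sides total at most $k_i\sqrt k\,(c_{i+m}-c_i)$.

Given $u\sim y$, there are $c_ik_i/k$ vertices $v$ with $u\in C(y,v)$. For each of them, there are at least $a_i-a_{i-1}-c_{i-1}$ vertices $v'\in A(v,y)\cap B(v,u)$, and these have $u\in U$. So the first sums total at least $k_i\sqrt k\,\big(\delta c_i(\sigma_i-\sigma_{i-1})-o(1)\big)$. The other sums total $o(k^{i+1/2})$ by (3.5) and (3.6); note that now $u\in A(y,v')$ and $v\in C(v',u)$. Hence
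$$c_{i+m}-c_i\ge\delta c_i(\sigma_i-\sigma_{i-1})\qquad(i\ge1). \tag{3.9}$$

Suppose that $c_{j+1}>c_j$, as is the case for $j=0$. By (3.8), some $i\in(j,j+m]$ has $\sigma_i-\sigma_{i-1}\ge\delta/m$. By (3.9), $c_{i+m}\ge(1+\delta^2/m)c_i$. In particular, $c_{j'+1}>c_{j'}$ for some $j'\in(j,j+2m)$. Iterating gives $c_{n+4m}\ge(1+\delta^2/m)c_n$ for all $n\ge1$, contrary to Assumption 3.1. ∎

For $\eta>0$, an *$\eta$-line*, or simply a *line*, is a maximal clique with at least $\eta\sqrt k$ vertices.

**Lemma 3.3.** *Fix $\eta>0$.*

(i) *A vertex outside a line has at most $c_2$ neighbours on it. Two lines share at most $c_2$ vertices.*

(ii) *A set of $O(\sqrt k)$ vertices contains $O(1)$ lines. Each edge is on $O(1)$ lines, each vertex $y$ is on $O(\sqrt k)$ lines, and $\sum_{L\ni y}(|L|-1)^2\le k(a_1+O(1))$.*

(iii) *A clique with more than $c_{m+1}$ vertices in $\Gamma_m(z)$ lies within distance $m$ of $z$.*

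*Proof.* A vertex outside a maximal clique is non-adjacent to some vertex of it, which gives (i). Hence $r$ lines cover at least $r\eta\sqrt k-\binom r2c_2$ vertices, which gives the first statement of (ii). The lines through an edge $yu$ lie in $A(y,u)\cup\{y,u\}$, so there are $O(1)$ of them and their sizes total at most $a_1+O(1)$. Summing over $u\sim y$ gives the rest of (ii). Finally, a vertex of $\Gamma_{m+1}(z)$ has only $c_{m+1}$ neighbours in $\Gamma_m(z)$, which gives (iii). ∎

Let $\mathcal L(y,z)$ be the set of lines through $y$ that lie within distance $\partial(y,z)$ of $z$. It has $O(1)$ members. Call a vertex of $A(y,z)$ *uncovered* if it lies on none of them.

**Proposition 3.4.** *Given $m\ge1$ and $\varepsilon>0$, there is $\eta>0$ with the following property. For all large $k$ and all $y$, the average over $z\in\Gamma_m(y)$ of the number of uncovered vertices of $A(y,z)$ is at most $\varepsilon\sqrt k$. In particular, if $\sigma_1=0$, then $\sigma_m=0$ for all $m$.*

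*Proof.* Otherwise the bound fails along a subsequence on which $\eta\to0$ and $\eta\sqrt k\to\infty$. Let $S(z)$ be the set of uncovered vertices. By Lemma 3.3(iii), it contains no clique of size $\eta\sqrt k$. By Proposition 3.2, it suffices to show that $S(z)$ spans $o(k)$ edges.

Suppose it spans $\Omega(k)$ edges. Then $\Omega(\sqrt k)$ of its vertices have $\Omega(\sqrt k)$ neighbours in it. It contains at most $c_2|S(z)|^2=O(k)$ induced paths of length two, so one of these neighbourhoods has only $O(\sqrt k)$ non-edges. By Turán's theorem, that neighbourhood contains a clique of size $\Omega(\sqrt k)$, a contradiction.

If $\sigma_1=0$, there are eventually no $\eta$-lines, and the last statement follows. ∎

**Claim 3.5.** *Suppose that $m\ge2$ and $\sigma_m>\sigma_{m-1}$. Then $c_m\ge2$. If $m=2$, then $\Gamma$ eventually contains an induced quadrangle.*

*Proof.* By Proposition 3.4, we may choose $x,y$ at distance $m$ such that $A(x,y)$ and $A(y,x)$ together have at most $2\varepsilon\sqrt k$ uncovered vertices. Join $x'\in A(x,y)$ to $y'\in A(y,x)$ when $\partial(x',y')=m-1$. This bipartite graph has maximum degree at most $c_m$.

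Fix $x_1\in C(x,y)$. There are at least $a_m-a_{m-1}-c_{m-1}$ vertices $y'\in A(y,x)\cap B(y,x_1)$. For each of them $x_1\notin C(x,y')$, so there is a vertex $x'\in C(x,y')\setminus C(x,y)$. This $x'$ lies in $A(x,y)$ and is joined to $y'$.

For small $\varepsilon$, some line of $\mathcal L(x,y)$ and some line of $\mathcal L(y,x)$ therefore have unboundedly many joins between them. Two of these joins, $x'y'$ and $x''y''$, form an induced matching. Thus
$$x'\sim x'',\quad y'\sim y'',\quad \partial(x',y')=\partial(x'',y'')=m-1,\quad \partial(x',y'')=\partial(x'',y')=m.$$
The set $C(x',y'')$ contains $C(x',y')$ and also $x''\notin C(x',y')$, so $c_m\ge2$. For $m=2$, the four vertices form an induced quadrangle. ∎

**Claim 3.6.** *If $\sigma_1>0$, then $\tau_{mm}\ge\sigma_m^2/\sigma_1$ for all $m\ge1$.*

*Proof.* Fix $y$, let $0<\varepsilon<\sigma_m$, and take $\eta$ from Proposition 3.4. For a line $L\ni y$, let $p(L)$ be the fraction of $z\in\Gamma_m(y)$ with $L\in\mathcal L(y,z)$. Then $\sum_Lp(L)(|L|-1)\ge(\sigma_m-\varepsilon-o(1))\sqrt k$. By Cauchy–Schwarz and Lemma 3.3(ii),
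$$\sqrt k\sum_Lp(L)^2\ge(\sigma_m-\varepsilon)^2/\sigma_1-o(1).$$

Choose $z,z'\in\Gamma_m(y)$ independently and uniformly. The expected size of $\mathcal L(y,z)\cap\mathcal L(y,z')$ is $\sum_Lp(L)^2$. Two distinct lines through $y$ contain a non-adjacent pair of vertices, so by (3.3) both belong to $\mathcal L(y,z)$ with probability $O(1/k)$. The expected number of pairs of common lines is thus $O(1/k)$. Hence a common line exists with probability at least $\sum_Lp(L)^2-O(1/k)$.

A common line forces $\partial(z,z')<2m$, since otherwise the line would lie in the bounded set $[z,z']$. By (3.2), this event has probability $(\tau_{mm}+o(1))/\sqrt k$. Now let $\varepsilon\to0$. ∎

We record one more observation. Let $\sigma_1>0$ and $\partial(y,v)=2$, and let $p,p'\in C(y,v)$ be distinct. Then
$$A(y,p)\approx A(y,p')\quad\text{and}\quad A(v,p)\approx A(v,p')\quad\text{cannot both hold.} \tag{3.10}$$
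Indeed, they would force $p\sim p'$ and $A(y,p)\approx A(p,p')\approx A(v,p)$. Then $y$ and $v$ would have more than $c_2$ common neighbours.

**Claim 3.7.** *If $c_2\ge2$, then $\sigma_n=n\sigma_1$ for all $n$.*

*Proof.* By Proposition 3.4, we may assume that $\sigma_1>0$. For $\partial(y,v)=2$ and $p\in C(y,v)$, we have $A(y,p)\subset A(y,v)\cup C(y,v)$. If $\sigma_2=\sigma_1$, this gives $A(y,p)\approx A(y,v)$ for every such $p$, and likewise at $v$. This contradicts (3.10). So Claim 3.5 provides an induced quadrangle $y,p,v,p'$.

The sets $F(p)$ and $F(p')$ lie in $F(v)$, so (3.2) and (3.3) give $\tau_{m2}\ge2\tau_{m1}$. That is,
$$\sigma_{m+1}-\sigma_m\ge\sigma_1,$$
which is the limit form of Terwilliger's inequality. Write $\sigma_n=n\sigma_1(1+r_n)$. Then $nr_n$ is non-negative and non-decreasing, so $\tau_{nn}\le n^2\sigma_1(1+2r_{2n})$. Claim 3.6 yields
$$r_{2n}\ge r_n+r_n^2/2.$$
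If $r_n>0$ for some $n$, then $r_{2^in}\to\infty$, and $r_{2^in}/2$ is at least squared when $i$ increases by one. Hence $\sigma_{2^in}\ge\lambda^{2^i}$ for some $\lambda>1$ and all large $i$. As the $\sigma_n$ are non-decreasing, this contradicts Assumption 3.1. ∎

## 4 Classification of the limits

We keep Assumption 3.1 and distinguish two cases.

### 4.1 Case of at most one line on an edge

In this subsection we suppose that, for every $\eta>0$, almost all edges lie on at most one $\eta$-line.

**Claim 4.1.** *For almost all pairs $(y,v)$ at distance $j$, the set $C(y,v)$ spans no edge.*

*Proof.* Let $j\ge2$. We count the tuples $(y,v,u,u')$ with $u,u'\in C(y,v)$ adjacent. Given the edge $uu'$, there are $O(\sqrt k)$ choices of $y$ and $O(k^{j-3/2})$ choices of $v$. Take $\eta$ as in Proposition 3.4 for both $m=1$ and $m=j-1$. The tuples in which $u'$ is uncovered in $A(u,y)$ or in $A(u,v)$ number $O(\varepsilon Nk^j)$, with a constant independent of $\varepsilon$.

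In any other tuple, $uu'$ lies on a line of $\mathcal L(u,y)$, which contains $y$. It also lies on a line of $\mathcal L(u,v)$, which does not contain $y$. There are $o(Nk^j)$ such tuples by the hypothesis of this subsection. Let $\varepsilon\to0$. ∎

Call $\partial(y,w)$ the *level* of $w$. Let $s\le\infty$ be the least index with $c_s>1$. By Claim 3.5,
$$\sigma_i=\sigma_1\qquad(1\le i<s). \tag{4.1}$$

**Claim 4.2.** *For almost all pairs $(y,v)$ at distance $j$, the following holds. If $w,w'\in[y,v]$ have levels $i,i'\ge1$ with $i+i'\le s$, and $C(y,w)\ne C(y,w')$, then $\partial(w,w')=i+i'$.*

*Proof.* A vertex of level $l$ with $1\le l<s$ has a unique neighbour of level $l-1$, its *parent*. Call an edge within such a level *exceptional* if its ends have different parents. By (4.1), each vertex is on $a_l-a_1=o(\sqrt k)$ exceptional edges.

Fix $r$. There are $o(Nk^{(i+i'+r)/2})$ choices of $y$ together with a walk of length $r$ from level $i$ to level $i'$ that uses an exceptional edge. If the walk is a geodesic, then by (3.1) its ends lie in $[y,v]$ for $O(k^{j-(i+i'+r)/2})$ vertices $v\in\Gamma_j(y)$. So for almost all $(y,v)$, no geodesic between two vertices of $[y,v]$ uses an exceptional edge.

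Take such a pair that also satisfies Claim 4.1. Write $C(y,w)=\{u\}$ and $C(y,w')=\{u'\}$. A geodesic from $w$ to $w'$ of length less than $i+i'$ stays below level $s$. As it has no exceptional edge, it can leave the descendants of $u$ only from $u$, and enter those of $u'$ only at $u'$. Its length is therefore at least $(i-1)+2+(i'-1)$, a contradiction. ∎

Put $e_n=c_{n+1}-c_n$.

**Claim 4.3.** *For $n\ge0$ and $j\ge2$, the difference $c_{n+j}-c_n$ is at least*

(i) $c_je_n$;

(ii) $c_je_n+c_{j-1}e_{n+1}$, *if $s\ge3$;*

(iii) $c_jc_{j-1}e_{n+1}$, *if $s\ge4$.*

*Proof.* Consider triples $(x,y,v)$ with $\partial(x,y)=n$, $\partial(y,v)=j$ and $\partial(x,v)=n+j$. For $w\in[y,v]$ of level $i$, put $G(w)=C(x,w)\setminus C(x,y)$. This is a subset of $G(v)$ of size $c_{n+i}-c_n$.

Fix $y$, $v$, and vertices $w,w'\in[y,v]$ of levels $i,i'$ with $\partial(w,w')=i+i'$. We show that $G(w)\cap G(w')=\varnothing$ for almost all $x$. A vertex $x_1$ of the intersection is at distance $n+i-1$ from $w$ and $n+i'-1$ from $w'$, so it has $O(k^{n-1})$ choices by (3.1). Since $\partial(x_1,y)\ge n$, we have $x\in C(x_1,y)\cup A(x_1,y)$, which leaves $O(\sqrt k)$ choices of $x$. This accounts for $o(k^n)$ of the $\asymp k^n$ possible $x$.

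By Claim 4.1, for almost all triples the $c_j$ sets $G(u)$ with $u\in C(y,v)$ are pairwise disjoint. This proves (i).

Apply the same conclusion to the triples $(x,u,v)$. For almost all $(x,y,v)$ and each $u\in C(y,v)$, the $c_{j-1}$ sets $G(w)\setminus G(u)$ with $w\in C(u,v)$ are then pairwise disjoint. Each has size $e_{n+1}$. If $s\ge3$, Claim 4.2 shows that they also avoid $G(u')$ for every other $u'\in C(y,v)$, which gives (ii). If $s\ge4$, it shows that the sets belonging to different $u$ are disjoint, which gives (iii). ∎

**Claim 4.4.** *The limit is of type* (H), (O) *or* (F).

*Proof.* If some $e_n\ge2$, then Claim 4.3(i) gives $c_{j+n}\ge2c_j$ for all $j\ge2$, contrary to Assumption 3.1. So $e_n\le1$ for all $n$.

If $s=2$, then (i) with $j=2$ gives $e_{n+1}\ge e_n$. Hence $c_n=n$, and the type is (H) by Claim 3.7. If $s=\infty$, the type is (F) by (4.1). If $4\le s<\infty$, then (iii) with $n=s-2$ gives $c_{j+s-2}\ge c_jc_{j-1}\ge2c_j$ for $j>s$, which is impossible.

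Let $s=3$. Then (ii) with $j=3$ gives $e_{n+2}\ge e_n$, so $e_n=1$ for even $n$. If $e_n=1$ for some odd $n$, then $e_i=1$ for all $i\ge n$. In that case (ii) reads $j\ge c_j+c_{j-1}=2j-O(1)$, which fails for large $j$. Thus $c_n=\lceil n/2\rceil$. By Proposition 3.4, it remains to exclude $\sigma_1>0$.

Suppose that $\sigma_1>0$. Since $c_2=1$, every edge lies in a unique maximal clique, of size $a_1+2$. We have $c_3=c_4=2$, and $a_2-a_1=o(\sqrt k)$ by (4.1). We count the quadruples $(w,u,y,y')$ such that:

- $\partial(w,u)=2$;
- $u,y,y'$ are distinct vertices of a maximal clique $L$;
- $L\setminus\{u\}\subset\Gamma_3(w)$.

Given $w$ and $u$, all but at most $1+a_2-a_1$ of the $\asymp\sqrt k$ maximal cliques through $u$ qualify. So there are $\asymp Nk^{7/2}$ quadruples.

For such a quadruple, write $C(y,w)=\{u,p\}$ and $C(y',w)=\{u,p'\}$. Then $p,p'\notin L$. Let $v$ be one of the $\sim k$ vertices of $B(w,y)\cap B(w,y')$, and write $C(v,y)=\{w,w'\}$. As $c_3=c_4$, we have $C(y,w')=C(y,v)=\{u,p\}$. Thus $\partial(u,w')=2$, so $w'\in C(v,y')$, and therefore $C(y',w')=C(y',v)=\{u,p'\}$. It follows that $w'\in\Gamma_2(p)\cap\Gamma_2(p')$.

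If $w'\sim w$, then $w'\in A(w,u)$. It is not on the maximal clique through $w$ and $C(w,u)$, because $v$ would then lie on that clique too. This leaves $o(\sqrt k)$ choices of $w'$, accounting for $o(k)$ vertices $v$. If $w'\not\sim w$, then $w'$ determines $v$. Hence $|\Gamma_2(p)\cap\Gamma_2(p')|=\Omega(k)$, and (3.1) gives $\partial(p,p')\le2$.

Since $C(y',p)=\{y\}$, it follows that $p'\in A(y',p)\setminus L$, a set of size $a_2-a_1$. Now count the quadruples again. There are $O(Nk^2)$ choices of $(p,y,y')$ and $o(\sqrt k)$ choices of $p'$. There are then $O(k)$ choices of $w\in\Gamma_2(p)\cap\Gamma_2(p')$, and $u$ is determined. The total is $o(Nk^{7/2})$, a contradiction. ∎

### 4.2 Case of two lines on an edge

In the remaining case we pass to a subsequence on which, for some $\eta>0$, a positive proportion of the edges lie on at least two $\eta$-lines. Then $\sigma_1>0$ and $c_2\ge2$, so $\sigma_n=n\sigma_1$ by Claim 3.7.

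Let $\partial(y,v)=2$, and let $p,p'\in C(y,v)$ be distinct and non-adjacent. The sets $A(y,p)$ and $A(y,p')$ share at most $c_2$ vertices, and $\sigma_2=2\sigma_1$. Hence
$$A(y,v)\approx A(y,p)\cup A(y,p'). \tag{4.2}$$
So $A(y,p)$ is determined up to $\approx$ by $p'$, and likewise at $v$. By (3.10),
$$\text{each vertex of }C(y,v)\text{ is non-adjacent to at most one other vertex of }C(y,v). \tag{4.3}$$

For distinct non-adjacent $u,u'\in\Gamma(w)$, let $\kappa(u,u')$ be their number of common neighbours in $\Gamma(w)$. This is the degree of $w$ in $C(u,u')$, so it equals $c_2-2$ or $c_2-1$.

**Claim 4.5.** *We have $c_2\ge3$. Moreover, there is $\eta>0$ such that, for every $w$ and almost all $u\sim w$, the edge $wu$ lies on exactly two lines $L,L'$, and*
$$L\cap L'=\{w,u\},\qquad L\cup L'\approx A(w,u),\qquad 2|L||L'|\ge(c_2-2-o(1))k.$$

*Proof.* First fix any $\eta>0$. Join two of the $O(\sqrt k)$ lines through $w$ if they have a second common vertex. For fixed $r$, a graph on $n$ vertices with no $K_{r,r}$ has $o(n^2)$ edges [14]. So only $o(k)$ joins lie in no $K_{r,r}$. Thus, for almost all $u$, every pair of lines through $wu$ lies in a $K_{r,r}$.

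Let $L=L_1$ and $L'=L_1'$ be such a pair, and let $L_1,\dots,L_r$ and $L_1',\dots,L_r'$ be the two sides. Choose $u_{ij}\in L_i\cap L_j'\setminus\{w\}$, with $u_{11}=u$. By Lemma 3.3, a vertex $x\ne w$ lies on $O(1)$ of these lines. If $x\notin L_i$, then $x$ is equal or adjacent to $u_{ij}$ for $O(1)$ values of $j$. Also $u_{i1}\in L$ for only $O(1)$ values of $i$. Consequently, all but $O(r)$ pairs $(i,j)$ satisfy both of the following:

- $p=u_{1j}$ and $p'=u_{i1}$ are distinct and non-adjacent;
- $u'=u_{ij}$ is neither equal nor adjacent to any vertex of $L\cap L'\setminus\{w\}$.

For large $r$ we obtain an induced quadrangle $u,p,u',p'$ in $\Gamma(w)$. In particular $c_2\ge3$, since many edges do lie on two lines.

A third vertex of $L\cap L'$ would be a second non-neighbour of $u'$ in $C(p,p')$, contrary to (4.3). So any two lines through $wu$ meet only in $w$ and $u$. By (4.2) applied to $(u,u')$, all but $o(\sqrt k)$ vertices of $A(u,w)$ are adjacent to $p$ or $p'$. A third line through $wu$ would therefore contain $p$ or $p'$, by Lemma 3.3(i), and would meet $L$ or $L'$ in three vertices. So there is no third line.

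Now let $\eta\to0$ sufficiently slowly, and apply Proposition 3.4 with $m=1$. For almost all $u$, we obtain $A(w,u)\approx L\cup L'$ with at most two lines, where a missing line is regarded as empty. A vertex of $L\setminus\{w\}$ has at most $a_1-|L|+O(1)=|L'|+o(\sqrt k)$ neighbours in $\Gamma(w)$ that are non-adjacent to $u$. The same holds with $L$ and $L'$ exchanged. Therefore
$$(c_2-2)b_1\le\sum_{u'}\kappa(u,u')\le2|L||L'|+o(k).$$
As $c_2\ge3$, both lines have at least $\sqrt k/(4\sigma_1)$ vertices. We may thus take $\eta=1/(4\sigma_1)$. ∎

Fix this $\eta$, and call the edges described in Claim 4.5 *good*. Let $H=H_w$ be the graph whose vertices are the lines through $w$, with one edge $u=LL'$ for each good edge $wu$. It has $\asymp\sqrt k$ vertices and $\sim k$ edges. Write $H(L)$ for the neighbourhood of $L$.

Almost all vertices $L$ have $\deg L=|L|-o(\sqrt k)=\Omega(\sqrt k)$. Almost all edges $LL'$ satisfy
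$$\deg L+\deg L'=a_1+o(\sqrt k). \tag{4.4}$$
In particular, after discarding $o(\sqrt k)$ vertices, any two vertices with $\Omega(\sqrt k)$ common neighbours have degrees differing by $o(\sqrt k)$.

The graph induced on $\Gamma(w)$ differs from the line graph of $H$ in $o(k^{3/2})$ adjacencies. So almost all pairs $u,u'\in\Gamma(w)$ have the following property: they are disjoint edges of $H$, and the neighbourhood of $w$ in $C(u,u')$ is the line graph of the edges of $H$ joining $u$ to $u'$. We call these the *cross edges*. There are $\kappa(u,u')\le4$ of them, and their line graph has no triangle.

It follows that, for almost all pairs at distance two, $C(u,u')$ contains no $K_4$. By (4.3), it is one of
$$K_{1,2},\ K_{1,1,1}\quad(c_2=3),\qquad K_{2,2},\ K_{1,1,2}\quad(c_2=4),\qquad K_{1,2,2}\quad(c_2=5),\qquad K_{2,2,2}\quad(c_2=6).$$

**Claim 4.6.** *Either $c_2=4$ and $\sigma_1\ge2$, or $c_2=6$ and $\sigma_1=2\sqrt2$. For almost all pairs at distance two, $C(u,u')$ is $K_{2,2}$ or $K_{2,2,2}$, respectively.*

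*Proof.* Call a configuration on $r$ vertices of $H$ *rare* if it occurs $o(k^{r/2})$ times. In what follows we discard rare configurations without further comment.

Suppose first that $c_2\ge4$, so that $\kappa\ge2$. Consider a triple with $L\sim L'$ and $M$ adjacent to neither. Since $\kappa(LL',MM')\ge2$, almost every $M'\in H(M)$ is adjacent to $L$. The degrees of $L$ and $M$ are then nearly equal, so $H(M)\approx H(L)$. This leaves only $o(\sqrt k)$ choices of $L'\in H(L)\setminus H(M)$. So such triples are rare, and $H(L)\approx H(M)$ for all but $o(k)$ non-adjacent pairs.

*Case $c_2=4$.* Suppose that $C(u,u')=K_{1,1,2}$, with $w$ in the part of size two. Then there are exactly two cross edges, and they have a common end. This produces a triple of the rare kind just considered. So almost all the graphs $C(u,u')$ are $K_{2,2}$. Claim 4.5 gives $|L||L'|\ge(1-o(1))k$, whence $\sigma_1\ge2$.

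*Case $c_2=5$.* Here $\kappa\ge3$. Let $L$ and $M$ be non-adjacent, so that $H(L)\approx H(M)$. For almost all $L',M'\in H(L)$, the inequality $\kappa(LL',MM')\ge3$ forces $L'\sim M'$. Comparing degrees gives $H(L')\approx H(L)$ for almost all $L'\in H(L)$. But $M\in H(L')\setminus H(L)$, so the triples $(L,L',M)$ are rare. Hence non-adjacent pairs are rare, and $\kappa=4$ almost always. This is impossible, since four of the five vertices of $K_{1,2,2}$ have degree three.

*Case $c_2=6$.* Here $\kappa=4$, so non-adjacent pairs are rare. Since $H$ has $\sim k$ edges, it has $\sim\sqrt{2k}$ vertices. By (4.4), $\sigma_1=2\sqrt2$.

*Case $c_2=3$.* Here $\kappa\in\{1,2\}$, so induced copies of $2K_2$ are rare in $H$. Two triangles on a common edge give three cross edges, so triangles are rare by Cauchy–Schwarz. A graph $C(u,u')=K_{1,1,1}$ requires a triangle in $H$, so almost all the graphs $C(u,u')$ are $K_{1,2}$. We can therefore choose $w$ such that $\kappa=1$ for at least a fraction $2/3-o(1)$ of the pairs.

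By the induced removal lemma [1], changing $o(k)$ pairs of $H$ destroys all triangles and all induced copies of $2K_2$. A graph with neither of these and with no isolated vertices is bipartite, or is obtained from a $5$-cycle by replacing its vertices with independent sets [7].

In the bipartite case, the neighbourhoods on each side are nested. By (4.4), almost all of those on one side are then nearly equal, so $\kappa=2$ almost always. The same holds in the second case if one of the five sets has size $o(\sqrt k)$, as we may delete it. Otherwise (4.4), applied around the odd cycle, makes all degrees asymptotically equal, and hence also the sizes of the five sets. Then $\kappa=1$ for a fraction $2/5+o(1)$ of the pairs. Each possibility contradicts the choice of $w$. ∎

**Claim 4.7.** *We have $c_n=n+(c_2-2)\binom n2$ for all $n\ge1$.*

*Proof.* We first prove by induction that $c_n\ge n+(c_2-2)\binom n2$, and that $C(y,v)$ contains $n$ pairwise non-adjacent vertices for almost all pairs at distance $n$. The case $n=1$ is trivial.

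Choose uniformly a triple $(v,w,y)$ with $\partial(v,w)=n$ and $y\in B(w,v)$. The statements below hold with probability $1-o(1)$. For each $u\in C(w,v)$, Claim 4.6 shows that $C(u,y)$ consists of $w$, one non-neighbour $u^*$ of $w$, and $c_2-2$ neighbours of $w$. All these vertices lie in $C(y,v)$. For distinct $u_1,u_2\in C(w,v)$, we have:

- $u_1^*\ne u_2^*$. A common value has $O(\sqrt k)$ choices, and it leaves $O(1)$ choices of $y$.
- If $u_1\not\sim u_2$, then $C(u_1,y)\cap C(u_2,y)=\{w\}$. Another common vertex has $O(1)$ choices, and it leaves $O(\sqrt k)$ choices of $y$.
- If $u_1\not\sim u_2$, then $u_1^*\not\sim u_2^*$. Otherwise $u_1^*\in A(u_1,u_2)\cup C(u_1,u_2)$, which again leaves $O(\sqrt k)$ choices of $y$ in all.

Take pairwise non-adjacent $u_1,\dots,u_n\in C(w,v)$. Then $C(y,v)$ contains $w$, the $c_n$ vertices $u^*$, and $(c_2-2)n$ neighbours of $w$. Moreover, $w,u_1^*,\dots,u_n^*$ are pairwise non-adjacent. This completes the induction.

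For the reverse inequality, take $(y,v)$ at distance $n$ such that:

- $C(y,v)$ contains pairwise non-adjacent vertices $u_1,\dots,u_n$;
- the edge $yu$ is good for all $u\in C(y,v)$;
- any two non-adjacent vertices of $C(y,v)$ have exactly $c_2-2$ common neighbours in $\Gamma(y)$.

Almost all pairs qualify. For the last condition, Claim 4.6 leaves $o(Nk^2)$ offending triples $(u,y,u')$, and each occurs for $O(k^{n-2})$ vertices $v$.

Since $\sigma_n=n\sigma_1$, we have $A(y,v)\approx\bigcup_iA(y,u_i)$. Let $u\in C(y,v)\setminus\{u_1,\dots,u_n\}$. Each of the two lines through $yu$ lies in $\{y\}\cup C(y,v)\cup A(y,v)$, so it contains some $u_i$ by Lemma 3.3(i). The two indices differ, because the lines meet only in $y$ and $u$. So $u$ is a common neighbour in $\Gamma(y)$ of two of the $u_i$. There are at most $(c_2-2)\binom n2$ such vertices. ∎

*Proof of Theorem 2.2.* If the first alternative fails, then Assumption 3.1 holds. In the case of Section 4.1, apply Claim 4.4. In the case of Section 4.2, Claims 3.7, 4.6 and 4.7 give type (J) when $c_2=4$ and type (D) when $c_2=6$. ∎

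## 5 Description of the limit distributions

We now assume that $t\ge0$, so that $\gamma\ge0$, and we identify the variable $\xi$ of (2.2) for the five types. The computations are standard; several of the resulting laws appear in [9–12].

In types (H), (J) and (D) we have $c_n=n(1+\alpha(n-1))$, with $\alpha=0,1,2$ respectively. The formal power series $f_n(z)=\sqrt{c_1\cdots c_n}\,\langle\Psi_n,e^{zJ}\Psi_0\rangle$ are determined by
$$f_n'=f_{n+1}+n\sigma f_n+c_nf_{n-1},\qquad f_n(0)=\delta_{n0}.$$
Let $g$ solve $g'=1+\sigma g+\alpha g^2$ with $g(0)=0$. Substitution shows that $f_n=\frac{c_1\cdots c_n}{n!}\,g^n\exp\int_0^zg$. Hence
$$\mathbb E\,e^{z\xi}=\exp\Big(\gamma g(z)+\int_0^zg\Big).$$
Write $\chi^2_r(\beta)$ for the chi-square law with $r$ degrees of freedom and non-centrality $\beta$. Solving for $g$ gives the following.

- **(H), $\sigma=0$.** The variable $\xi$ is Gaussian with mean $\gamma$ and variance $1$.
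- **(H), $\sigma>0$.** We have $\xi=\sigma P-1/\sigma$, where $P$ is Poisson with mean $\sigma^{-2}+\gamma/\sigma$.
- **(J), $\sigma=2$.** The variable $2(\xi+1)$ has law $\chi^2_2(2\gamma)$. This is an exponential law when $\gamma=0$.
- **(J), $\sigma=\rho+\rho^{-1}$ with $\rho>1$.** We have $\xi=(\rho-\rho^{-1})(P+G_0+\dots+G_P)-\rho^{-1}$. Here $P$ is Poisson with mean $\gamma/\rho$, each $G_i$ is geometric on $\{0,1,\dots\}$ with ratio $\rho^{-2}$, and these variables are independent.
- **(D).** The variable $\sqrt2\,\xi+1$ has law $\chi^2_1(\sqrt2\,\gamma)$.

In type **(O)**, the matrix $J$ belongs to the two-sided Rayleigh density $|x|e^{-x^2}$. Its monic orthogonal polynomials are $P_{2r}=(-1)^rr!\,L_r(x^2)$ and $P_{2r+1}=(-1)^rr!\,xL_r^{(1)}(x^2)$. Summing $\sum_n\gamma^nP_n/(c_1\cdots c_n)$ by the Bessel generating function of the Laguerre polynomials, we find that $\xi$ has density
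$$|x|\,e^{-x^2-\gamma^2}\big(I_0(2\gamma x)+I_1(2\gamma x)\big).$$

In type **(F)**, the variable $\xi$ is bounded. Its Cauchy transform is $1/\big((z-h)(1-\gamma h)\big)$, where $h=1/(z-\sigma-h)$ and $h\to0$ as $z\to\infty$. For $\gamma=0$, this is the semicircle law if $\sigma=0$, and a centred free Poisson law if $\sigma>0$.

Recall that *Carleman's condition* is $\sum_m(\mathbb E\,\xi^{2m})^{-1/2m}=\infty$.

**Theorem 5.1.** *Under Assumption 2.1 with $t\ge0$, the following are equivalent for any variable $\xi$ satisfying (2.2).*

(i) *The limit is of one of the five types in Theorem 2.2, and so $\xi$ has one of the laws listed above.*

(ii) *The variable $\xi$ satisfies Carleman's condition.*

(iii) *We have $\mathbb E\exp(|\xi|^\varepsilon)<\infty$ for some $\varepsilon>0$.*

*If these conditions fail, then there is $c>0$ such that $\mathbb E\,\xi^{2m}\ge e^{cm^2}$ for all large $m$.*

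*Proof.* Each listed law has a finite moment generating function near $0$. It is therefore determined by its moments, and satisfies (ii) and (iii).

Suppose that (i) fails. By Theorem 2.2, $c_n+\sigma_n\ge\lambda^n$ for large $n$. All the terms of (2.2) are non-negative, as are the entries of $J$. In $\langle\Psi_0,J^{4n}\Psi_0\rangle$, keep only the walks that climb directly to $n$ and finally descend directly to $0$, and that in between either stay at $n$ or alternate between $n$ and $n-1$. For large $n$ this gives
$$\mathbb E\,\xi^{4n}\ge\max(c_n,\sigma_n^2)^n\ge(\lambda^n/2)^n.$$
So the norms $\|\xi\|_m$ grow at least exponentially in $m$. This proves the last assertion and contradicts (ii). It also contradicts (iii), which implies $\|\xi\|_m=O(m^{1/\varepsilon})$. ∎

**Corollary 5.2.** *Consider any sequence of distance-regular graphs of valency at least three. Suppose that the spectral distributions of $\mathsf A/\sqrt k$ converge in moments to a probability measure $\mu$ that has infinite support and satisfies Carleman's condition. Then $\mu$ is the standardization of a Gaussian, Poisson, exponential, geometric, $\chi_1^2$, two-sided Rayleigh, semicircle, or free Poisson law.*

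*Proof.* The Hankel determinants of the moments converge to positive limits. Hence $d\to\infty$, and the Jacobi coefficients converge, with positive off-diagonal limits. This is Assumption 2.1 with $t=0$. Now apply Theorem 5.1. ∎

## 6 Examples

**The first four types.** These occur for every parameter allowed in Theorem 2.2; see [4, Chapter 9] for the intersection numbers.

- The Hamming graphs $H(d,q)$ with $q/d\to\sigma^2$ give type (H).
- The Johnson graphs $J(v,d)$ with $(v-d)/d\to\rho^2\ge1$ give type (J), with $\sigma=\rho+\rho^{-1}$.
- The halved cubes give type (D).
- The Odd graphs and the doubled Odd graphs give type (O).

For the Hamming graphs, Johnson graphs, halved cubes and doubled Odd graphs, a constant multiple of $\partial$ is a Hamming distance between binary words. Hence $[0,1]\subset\pi(\Gamma)$, and every $\gamma\ge0$ is realized. So all the laws of these four types in Section 5 occur.

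**Exponential growth.** The graphs with classical parameters and base $q\ne1$ treated in [13] belong to the first alternative of Theorem 2.2. So do the doubled Grassmann graphs over a fixed field $\mathbb F_q$, which have $c_n=(q^{\lceil n/2\rceil}-1)/(q-1)$. In particular, exponential growth in that alternative cannot be replaced by any faster rate.

**The tree-like type.** We know of no family of finite distance-regular graphs of type (F). A family with $k\ge3$ and girth tending to infinity would have $k\to\infty$ by [2], and so would be of type (F) with $\sigma=0$. Excluding the semicircle law from Corollary 5.2 would therefore give an absolute bound on the girth of distance-regular graphs other than cycles.
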